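\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ser}[1]{\F\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ncVF}{\mathsf{VF}_{\mathrm{nc}}}
\newcommand{\ncVBP}{\mathsf{VBP}_{\mathrm{nc}}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Stack}{\mathrm{STACK}}

\title{Eliminating Divisions from Formulas\\ in the Non-Commutative Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisions can be removed from a commutative formula at polynomial cost. For non-commutative formulas, whose division gates were studied by Hrube\v{s} and Wigderson \cite{HW15}, the known simulations are quasi-polynomial, even when every inverted expression has a non-zero constant term. We prove the following over every infinite field.
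\begin{quote}
Let a polynomial $f$ be computed by a non-commutative formula with divisions, of size $s$. Then $f$ has a division-free formula of size $\mathrm{poly}(s)$ if
\begin{itemize}
\item the formula is defined at some tuple of scalars, or of matrices of constant dimension; or
\item at some tuple of scalars, only $O(\log s)$ of its divisions fail.
\end{itemize}
\end{quote}
The same method gives polynomial size formulas for branching programs with cycles that have bounded treewidth or logarithmic treedepth. As a consequence, one small formula has full rank under every partial derivative matrix of the kind used against homogeneous non-commutative formulas. These matrices therefore cannot separate $\ncVF$ from $\ncVBP$.
\end{abstract}

\section{Introduction}

An algebraic formula computes a polynomial by a tree of additions and multiplications. One of the first things to ask about such a model is whether a third operation, division, makes it stronger. When the variables commute, it does not. Strassen \cite{Str73} removed divisions from circuits by expanding them as power series. Brent \cite{Bre74} balanced formulas while moving all their divisions to the top. Together with interpolation, these results turn a formula with divisions that computes a polynomial into a division-free formula of polynomial size.

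This paper is about the ring $\F\langle x_1,\dots,x_n\rangle$, in which the variables do not commute. Nisan \cite{Nis91} characterised the size of algebraic branching programs (ABPs) in this setting and obtained exponential lower bounds for ABPs and formulas. Exponential lower bounds for circuits were found only very recently; see \cite{Raz26} and the references there.

Nisan also asked whether the classes $\ncVF$ and $\ncVBP$, of polynomials with small formulas and with small ABPs, are different. Chatterjee \cite{Cha21} separated the two models under a syntactic restriction, and Tavenas, Limaye and Srinivasan \cite{TLS22} separated homogeneous formulas from ABPs. Chatterjee also checked that two basic tools survive without commutativity: Brent's depth reduction, and Raz's homogenisation in low degree \cite{Raz13}. Homogenisation in high degree was later shown to have super-polynomial cost \cite{FLST24}.

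We study the remaining basic tool, division elimination. Here the commutative proof breaks at its first step, because $g^{-1}+h^{-1}+k^{-1}$ has no common denominator. Hrube\v{s} and Wigderson \cite{HW15} showed that divisions can still be removed from a formula of size $s$ for a polynomial of degree $d$. Their bound depends on the least $m$ such that the formula is defined on some $m\times m$ matrices, and it is quasi-polynomial when combined with the bound on $m$ due to Derksen and Makam \cite{DM17}. One can also pass to an ABP and use divide-and-conquer, which gives size $s^{O(\log d)}$. On either route, the exponent grows with $\log d$ even for $m=1$. We are not aware of a better bound in that case.

Throughout, variables do not commute, $\F$ is an infinite field, and logarithms are in base $2$.

\subsection{Formulas with Divisions}

A \emph{rational formula} is a formula that may also use gates $g\mapsto g^{-1}$. It is \emph{defined} at a tuple of matrices if each such gate receives an invertible matrix. A rational formula need not be defined at any tuple of scalars: $(xy-yx)^{-1}$ is an example.

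To measure this failure, evaluate the formula at a point $a\in\F^n$, from the leaves upwards. When an inverse gate receives $0$, call it \emph{singular at $a$} and let it output $1$. A formula that makes sense for commuting variables has no singular gates at a generic point.

\subsubsection*{An Example}

Consider the continued fraction
\[
r_0=1,\qquad r_h=(1-x\,r_{h-1}\,y)^{-1}.
\]
It has size $O(h)$, and its expansion is the sum of all well-bracketed words in $x,y$ of nesting depth at most $h$. Suppose we want its part of degree $d$. Replacing an inverse by a geometric series copies the sub-formula below it about $d$ times, for a total cost of $d^{h}$. Balancing first reduces this to $d^{O(\log h)}$. The natural ABP has width about $h$ and gives the same bound. We shall see that $(hd)^{O(1)}$ is enough.

\subsection{Our Main Results}

\begin{theorem}[Eliminating Divisions]\label{thm:main}
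Let $\Phi$ be a rational formula of size $s\ge2$ that computes a polynomial $f$ of degree $d$.
\begin{enumerate}
\item If $\Phi$ is defined at some tuple of $m\times m$ matrices, then $f$ has a division-free formula of size $s^{O(\log 2m)}$.
\item If $\Phi$ has at most $b$ singular gates at some point of $\F^n$, then $f$ has a division-free formula of size
\[
s^{O(1)}\cdot\min\bigl\{2^{O(b)},\ (b+2)^{O(\log(d+2))}\bigr\}.
\]
\end{enumerate}
\end{theorem}

Thus the cost is polynomial for every formula that makes sense commutatively, however many divisions it has and however they are nested. It is also polynomial for every formula with $O(\log s)$ divisions, with no condition on its domain. The output need not be a polynomial for the method to apply.

\begin{theorem}[Truncating Rational Formulas]\label{thm:trunc}
Let $\Phi$ be a rational formula of size $s$ that is defined at $0$. For every $d\geq 2$, the degree $d$ part of its power series has a division-free formula of size $(sd)^{O(1)}$.
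\end{theorem}

Theorem~\ref{thm:main} is not a complete answer. For a formula that needs large matrices \emph{and} has many singular gates, it recovers only the bound $s^{O(\log d)}$. We leave that case open.

\subsubsection*{Connections to the $\ncVF$ vs $\ncVBP$ Question}

Both theorems come from a result on sparse linear systems, which also gives new simulations of branching programs by formulas. Let $A$ be an $N\times N$ matrix of homogeneous linear forms in $n$ variables. It describes a branching program that may have cycles, and an entry of $A^d$ is a sum over walks of length $d$. Let $G(A)$ be the undirected graph that joins $i\neq j$ when $A_{ij}$ or $A_{ji}$ is non-zero.

\begin{theorem}[Formulas for Sparse Branching Programs]\label{thm:abp}
Let $n,N,d\ge2$.
\begin{enumerate}
\item If $G(A)$ has treewidth at most $\tau$, then each entry of $A^d$ has a formula of size $n^{O(1)}(Nd)^{O(\log(\tau+2))}$.
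\item If $G(A)$ has treedepth at most $t$, then each entry of $A^d$ has a formula of size $2^{O(t)}(nNd)^{O(1)}$.
\end{enumerate}
\end{theorem}

The unrolled program has layers of width $N$, so divide-and-conquer gives $N^{O(\log d)}$. Already for a full matrix of $N^2$ variables, the second part gives size $2^{O(N)}d^{O(1)}$, with an exponent of $d$ that does not depend on $N$. In particular, the $d$-th power of a $\log d\times\log d$ matrix of variables is in $\ncVF$.

Theorem~\ref{thm:abp} limits how Nisan's question can be approached. The lower bounds of \cite{LST21,TLS22} use a coefficient matrix attached to an integer word $w$, which we call a \emph{$w$-flattening} (Definition~\ref{def:flat}). An ABP of width $W$ can have a $w$-flattening of full rank only if the prefix sums of $w$ lie in $[-\log W,\log W]$. All such words can be handled by one small formula.

\begin{theorem}[A Small Formula of Full Rank]\label{thm:barrier}
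For all $k,d\ge 2$ there is a homogeneous polynomial $\Stack_{k,d}$ of degree $d$ such that
\begin{enumerate}
\item $\Stack_{k,d}$ has a formula of size $2^{O(k)}d^{O(1)}$;
\item for every $w\in\mathbb Z^d$ with sum $0$ whose prefix sums lie in an interval of length $k$, some $w$-flattening of $\Stack_{k,d}$ is a permutation matrix.
\end{enumerate}
\end{theorem}

Limaye, Srinivasan and Tavenas \cite{LST22} proved barriers for this measure in which the word is fixed first. Here the polynomial is fixed first. So choosing the word at random, as is done in \cite{TLS22}, or after inspecting the formula, does not help against general formulas.

\subsection{Proof Overview}

\subsubsection*{Removing Nested Inverses}

Newton's iteration $y\mapsto y(2-gy)$ doubles the number of correct degrees in an approximation $y$ to $g^{-1}$ \cite{Sch33,Sie72,Kun74}. One inverse therefore costs depth $O(\log d)$, and $h$ nested inverses seem to cost $O(h\log d)$.

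However, round $j$ of the iteration needs $g$ only in degrees below $2^j$. So the iteration at a gate can start before the iterations below it have finished, staying a constant number of steps behind them. The total depth is then $O(h+\log d)$. This pipelining is what removes $\log d$ from the exponent.

\subsubsection*{Eliminating Divisions}

The first part of Theorem~\ref{thm:main} is proved as follows.
\begin{description}
\item[Step 1:] Write the formula as $u^TL^{-1}v$, where $L$ is a matrix of affine forms with bounded treewidth.
\item[Step 2:] Move the origin to the given $m\times m$ point, as in \cite{HW15}. The constant term of $L$ becomes invertible and the treewidth becomes $O(m)$.
\item[Step 3:] Solve the system by nested dissection \cite{LRT79}. This uses $O(\log s)$ nested inverses of matrices of order $O(m)$.
\item[Step 4:] Pipeline their Newton iterations, and remove the terms of high degree by interpolation.
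\end{description}
For the second part we stay with scalars, so the constant term of $L$ may be singular. Since the output is a polynomial, the singular part of $L$ does not contribute to it. A theorem of Cohn and Reutenauer \cite{CR99} makes this precise. It lets us repair $L$ by a constant matrix of rank at most $2b$, without changing the output. The repair is dense, but we pay for it only once, at the top of the formula.

\subsection{Other Results: The Role of Inhomogeneity}

The formulas we construct are not homogeneous. This cannot be avoided, as the argument of \cite{TLS22} shows when it is applied to $\Stack_{k,d}$.

\begin{proposition}[Homogeneous Formulas are Large]\label{prop:hom}
For $k\ge5$, every homogeneous formula for $\Stack_{k,d}$ has size at least $\bigl((k+1)/6\bigr)^{\log d}$.
\end{proposition}

A super-polynomial gap between homogeneous and general formulas was already known \cite{FLST24}. The point here is that Theorem~\ref{thm:abp} fails for homogeneous formulas.

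\subsection{Structure of the Paper}

Section~\ref{sec:prelim} contains definitions and the results we quote. Section~\ref{sec:struct} develops the pipelined iteration and applies it to sparse systems. Section~\ref{sec:convert} converts rational formulas into such systems. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other statements in Section~\ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and Power Series}

The leaves of a formula are variables or field elements, and its sum and product gates have fan-in two. Its size is its number of gates, and a leaf has depth $0$. A formula has no inverse gates unless we call it rational. It is \emph{homogeneous} if all its gates compute homogeneous polynomials.

Write $J$ for the ideal of power series in $\ser{x}$ with zero constant term. A square matrix $M$ over $\ser{x}$ is invertible if and only if its constant term $M(0)$ is. A matrix or vector is \emph{affine} if its entries have degree at most one.

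The ring $\F\langle x\rangle$ embeds in the \emph{free skew field} \cite{Coh06}. A rational formula \emph{computes} $f$ if it never inverts zero there and its value is $f$. It then agrees with $f$ at every tuple of matrices at which it is defined \cite{Ami66,HW15}. We assume that every variable occurs in the formula, so that $n\le s$.

\subsection{Linear Representations}

A \emph{linear representation} of $f$ is a triple $(u,L,v)$ in which $L$ is an affine matrix that is invertible over the free skew field, $u$ and $v$ are constant vectors, and $f=u^TL^{-1}v$. It is \emph{minimal} if $L$ has the least possible order.

\begin{theorem}[{\cite[Theorem 1.4]{CR99}}]\label{thm:CR}
Let $(u_\circ,L_\circ,v_\circ)$ be a minimal linear representation of $f\ne0$, and let $(u,L,v)$ be any linear representation of $f$. There are invertible constant matrices $P,Q$ such that
\[
u^TQ=\begin{pmatrix}0&u_\circ^T&*\end{pmatrix},\qquad
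PLQ=\begin{pmatrix}L_1&*&*\\0&L_\circ&*\\0&0&L_3\end{pmatrix},\qquad
Pv=\begin{pmatrix}*\\v_\circ\\0\end{pmatrix},
\]
where $L_1$ and $L_3$ are square and possibly empty.
\end{theorem}

\subsection{Sparse Matrices}

The \emph{support graph} of a matrix is the bipartite graph on its rows and columns that has an edge for each non-zero entry. We call a matrix \emph{$\tau$-narrow} if this graph has a tree decomposition whose bags have at most $\tau$ vertices. Submatrices of a $\tau$-narrow matrix are $\tau$-narrow.

We use the standard separator property \cite{RS86}. A graph with such a decomposition has a set $S$ of at most $\tau$ vertices such that each component left after deleting $S$ contains at most half of all the vertices.

A graph has \emph{treedepth} at most $t$ if there is a rooted forest on its vertices, with at most $t$ vertices on each root-to-leaf path, in which every edge of the graph joins a vertex to one of its ancestors.

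\section{Structural Statements}\label{sec:struct}

\subsection{Pipelining Newton's Iteration}

We keep the depth needed to start an approximation separate from the depth needed for each doubling of its precision.

\begin{definition}[Approximable Series]
Let $D,\rho\ge0$ be integers. A series $g\in\ser{x}$ is \emph{$(D,\rho)$-approximable} if, for every $j\ge0$, some formula of depth at most $D+\rho j$ computes a polynomial that is congruent to $g$ modulo $J^{2^j}$.
\end{definition}

The property is preserved when $D$ or $\rho$ increases. We record three rules.
\begin{itemize}
\item An affine form is $(D_0,0)$-approximable, where $D_0=\lceil\log(n+1)\rceil+1$.
\item A product of two $(D,\rho)$-approximable series is $(D+1,\rho)$-approximable.
\item If each $g_i$ is $(D_i,\rho)$-approximable, then $\sum_i g_i$ is $(E,\rho)$-approximable for $E=\lceil\log\sum_i2^{D_i}\rceil$. Indeed, by Kraft's inequality there is a binary tree of additions with its $i$-th leaf at depth at most $E-D_i$.
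\end{itemize}
For $k\ge1$, put $\rho_k=2\lceil\log k\rceil+4$. The next lemma says that inversion adds to $D$ and leaves $\rho$ unchanged.

\begin{lemma}[Pipelined Inversion]\label{lem:newton}
Let $M$ be a $k\times k$ matrix of $(D,\rho)$-approximable series, where $\rho\ge\rho_k$ and $M(0)$ is invertible. Then the entries of $M^{-1}$ are $(D+\rho_k,\rho)$-approximable.
\end{lemma}

\begin{proof}
Let $M_j\equiv M \pmod{J^{2^j}}$ be a matrix whose entries have formulas of depth at most $D+\rho j$. Define
\[
Y_0=M(0)^{-1},\qquad Y_j=Y_{j-1}\,(2I-M_jY_{j-1}).
\]
The entries of $I-MY_0$ lie in $J$. Modulo $J^{2^j}$ we may replace $M_j$ by $M$, so by induction
\[
I-MY_j\equiv(I-MY_{j-1})^2\equiv0 \pmod{J^{2^j}}.
\]
Multiplying on the left by $M^{-1}$ gives $Y_j\equiv M^{-1}\pmod{J^{2^j}}$.

One round consists of two matrix products, a negation and an addition. It adds at most $2(1+\lceil\log k\rceil)+2=\rho_k$ to the depth. Let $e_j$ be the depth of the resulting formulas for $Y_j$. Then $e_0=0$ and
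\[
e_j\le\max\{e_{j-1},\,D+\rho j\}+\rho_k.
\]
Suppose $e_{j-1}\le D+\rho_k+\rho(j-1)$. Since $\rho_k\le\rho$, this is at most $D+\rho j$. Hence $e_j\le D+\rho_k+\rho j$, and the lemma follows by induction.
\end{proof}

\begin{lemma}[From Approximations to Exact Formulas]\label{lem:exact}
Let $g$ be $(D,\rho)$-approximable and put $E=D+\rho\lceil\log(d+1)\rceil$. The degree $d$ part of $g$, and the sum of its parts of degree at most $d$, have formulas of size $O(4^{E})$.
\end{lemma}

\begin{proof}
Some polynomial $p$ with a formula of depth $E$ agrees with $g$ in degrees at most $d$. This formula has size less than $2^{E+1}$, and $\deg p\le2^E$. Choose $2^E+1$ distinct scalars $\lambda$. By interpolation, any sum of homogeneous parts of $p$ is a linear combination of the polynomials $p(\lambda x_1,\dots,\lambda x_n)$.
\end{proof}

\subsection{Solving Sparse Systems}

\begin{definition}[Solvable Matrices]
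A square affine matrix $L$ is \emph{$(D,\rho)$-solvable} if $L(0)$ is invertible and $u^TL^{-1}v$ is $(D,\rho)$-approximable for all affine vectors $u,v$.
\end{definition}

Allowing affine $u$ and $v$ lets a single recursive call absorb a whole row and column of a larger matrix. The empty matrix counts as $(D_0,0)$-solvable. Permuting rows or columns does not affect solvability. By the rule for sums, a direct sum of $(D_i,\rho)$-solvable matrices is $(\lceil\log\sum_i2^{D_i}\rceil,\rho)$-solvable.

\begin{lemma}[Adding Rows and Columns]\label{lem:schur}
Let $L$ be an affine matrix with $L(0)$ invertible. Suppose that deleting $k\ge1$ rows and $k$ columns leaves a $(D,\rho)$-solvable matrix, where $D\ge D_0$. Then $L$ is
\begin{enumerate}
\item $(D+2\rho_k,\ \max\{\rho,\rho_k\})$-solvable, and
\item $(D+8k,\ \max\{\rho,4\})$-solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Permute the rows and columns so that
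\[
L=\begin{pmatrix}A&B\\C&E\end{pmatrix},
\]
where $A$ is the solvable submatrix. The Schur complement $M=E-CA^{-1}B$ has order $k$. Its constant term is invertible, because $L(0)$ and $A(0)$ are. Splitting $u$ and $v$ accordingly, block inversion gives
\[
u^TL^{-1}v=u_1^TA^{-1}v_1+\bigl(u_2^T-u_1^TA^{-1}B\bigr)\,M^{-1}\,\bigl(v_2-CA^{-1}v_1\bigr).
\]
The first term, the entries of the two bracketed vectors, and the entries of $M$ all have the form $\ell+p^TA^{-1}q$, with $\ell,p,q$ affine. So they are $(D+1,\rho)$-approximable.

By Lemma~\ref{lem:newton}, the entries of $M^{-1}$ are $(D+1+\rho_k,\max\{\rho,\rho_k\})$-approximable. It remains to form $k^2$ products of three factors, add them, and add the first term. This takes further depth at most $2+2\lceil\log k\rceil+1=\rho_k-1$, which proves the first part.

For the second part, Gaussian elimination orders the rows and columns of $M(0)$ so that all its leading square submatrices are invertible. We can therefore pass from $A$ to $L$ by adding one row and one column at a time, keeping the constant term invertible. Apply the first part $k$ times, with $\rho_1=4$.
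\end{proof}

\begin{theorem}[Narrow Systems are Solvable]\label{thm:narrow}
Let $L$ be a $\tau$-narrow affine matrix of order $N\ge1$ with $L(0)$ invertible. Then $L$ is $(D,\rho_\tau)$-solvable for
\[
D=D_0+(2\rho_\tau+2)\bigl(\lfloor\log N\rfloor+1\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $N$. The support graph has $2N$ vertices. Delete at most $\tau$ rows and columns in total, so that each remaining component has at most $N$ vertices. The remaining matrix is block diagonal, with one possibly rectangular block for each component. Its constant term has rank at least $N-\tau$.

In each block, choose a largest square submatrix with invertible constant term. Each of these has order at most $N/2$. Their direct sum $A$ is a submatrix of $L$ of order at least $N-\tau$, and $A(0)$ is invertible.

Now merge two summands of $A$ whenever their total order is at most $N/2$. At most three summands remain, since four would have total order more than $N$. Each is $\tau$-narrow, has invertible constant term, and has order at most $N/2$. By induction, each is $(D',\rho_\tau)$-solvable for
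\[
D'=D_0+(2\rho_\tau+2)\lfloor\log N\rfloor.
\]
So $A$ is $(D'+2,\rho_\tau)$-solvable. If $A\ne L$, the first part of Lemma~\ref{lem:schur} restores the at most $\tau$ missing rows and columns, at a further cost of at most $2\rho_\tau$.
\end{proof}

\section{Converting Rational Formulas into Linear Systems}\label{sec:convert}

\subsection{A Narrow System}

Linearising a rational formula is standard \cite{CR99,HW15}. We give a version in which the treewidth is easy to read off.

\begin{lemma}[Linearisation]\label{lem:linear}
For every rational formula $\Phi$ of size $s$ there are a $10$-narrow affine matrix $L$ of order $2s$ and constant vectors $u,v$ with the following properties.
\begin{enumerate}
\item Let $R$ be a matrix algebra over $\F$, the free skew field, or $\ser{x}$. If $\Phi$ is defined at $X\in R^n$, then $L(X)$ is invertible and $u^TL(X)^{-1}v=\Phi(X)$.
\item If $\Phi$ has $b$ singular gates at $a\in\F^n$, then $L(a)$ has rank at least $2s-b$.
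\end{enumerate}
\end{lemma}

\begin{proof}
Each gate $g$ gets two unknowns, $\inn_g$ and $\out_g$, and the following equations.
\[
\begin{array}{ll}
g\text{ a leaf labelled }\ell: & \out_g=\ell\cdot\inn_g;\\[2pt]
g=h+h': & \inn_h=\inn_g,\quad \inn_{h'}=\inn_g,\quad \out_g=\out_h+\out_{h'};\\[2pt]
g=h\times h': & \inn_{h'}=\inn_g,\quad \inn_h=\out_{h'},\quad \out_g=\out_h;\\[2pt]
g=h^{-1}: & \inn_h=\out_g,\quad \out_h=\inn_g.
\end{array}
\]
The root also gets the equation $\inn_{\mathrm{root}}=1$. Apart from this, a gate has one more equation than it has children. So there are $s+(s-1)+1=2s$ equations. Write them as $L\xi=v$, and let $u$ select $\out_{\mathrm{root}}$.

The bag of $g$ consists of its equations, its unknowns, and the unknowns of its children. These bags have at most $4+6$ elements. They form a tree decomposition of the support graph along the tree of $\Phi$.

Let $\Phi$ be defined at $X$, and write $\Phi_g$ for the value of $g$ there. We claim that, for each value of $\inn_g$ in $R$, the displayed equations of $g$ and its descendants have exactly one solution, and that it satisfies
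\[
\out_g=\Phi_g\cdot\inn_g.
\]
For leaves, sums and products this is immediate by induction. For $g=h^{-1}$, the solutions for $h$ are parametrised by $\inn_h$. The equation $\out_h=\inn_g$ reads $\Phi_h\inn_h=\inn_g$, which forces $\out_g=\inn_h=\Phi_h^{-1}\inn_g$. This proves the claim.

Taking $\inn_{\mathrm{root}}=0$ shows that $L(X)$ is injective on $R^{2s}$. Over a matrix algebra or a skew field it is therefore invertible. Over $\ser{x}$ it is invertible because its constant term is, by the case $R=\F$. Taking $\inn_{\mathrm{root}}=1$ gives $u^TL(X)^{-1}v=\Phi(X)$.

For the second property, replace $\out_h=\inn_g$ by $\out_h+\inn_h=\inn_g$ at each singular gate $g=h^{-1}$. That gate now computes $(\Phi_h+1)^{-1}=1$, in agreement with our convention. The same induction shows that the new matrix is invertible at $a$. It differs from $L(a)$ in only $b$ rows.
\end{proof}

\subsection{Repairing a Singular System}

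\begin{lemma}[Low Rank Repair]\label{lem:repair}
Let $(u,L,v)$ be a linear representation of order $N$ of a non-zero polynomial $f$, and let $L(0)$ have rank $N-\kappa$. There is a constant matrix $K$ of rank at most $2\kappa$ such that $L(0)+K$ is invertible and
\[
u^T(L+K)^{-1}v=f\quad\text{in }\ser{x}.
\]
Moreover, $\deg f<N$.
\end{lemma}

\begin{proof}
Let $d=\deg f$ and fix a minimal representation $(u_\circ,L_\circ,v_\circ)$ of $f$. Note first that a triple in the block form of Theorem~\ref{thm:CR} has value $u_\circ^TL_\circ^{-1}v_\circ$ over any ring in which its three diagonal blocks are invertible. This follows by back substitution.

We begin by showing that the minimal representation is valid over $\ser{x}$. Index a matrix $T$ by the words of length at most $d$. Put $T_{w,wx_i}=x_i$, and let its other entries be zero. Let $u'$ select the empty word, and let $v'$ list the coefficients of $f$. Then $u'^T(I-T)^{-1}v'=f$, both in the free skew field and in $\ser{x}$.

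Apply Theorem~\ref{thm:CR} to this representation. Since $I-T$ has invertible constant term, so do all three diagonal blocks. Hence $L_\circ(0)$ is invertible, and $u_\circ^TL_\circ^{-1}v_\circ=f$ in $\ser{x}$.

Now apply Theorem~\ref{thm:CR} to $(u,L,v)$. A right kernel vector of $L_1(0)$, padded with zeros, is a right kernel vector of $PL(0)Q$. The same holds for left kernel vectors of $L_3(0)$. So both blocks have corank at most $\kappa$. Choose constant matrices $K_1,K_3$ of rank at most $\kappa$ that make $L_1(0)+K_1$ and $L_3(0)+K_3$ invertible, and put
\[
K=P^{-1}\,\mathrm{diag}(K_1,0,K_3)\,Q^{-1}.
\]
Then $P(L+K)Q$ has the same block form and the same middle block, and its constant term is invertible. Its value in $\ser{x}$ is therefore $f$.

For the degree bound, expand $(L+K)^{-1}$ as a geometric series. This gives constant $N\times N$ matrices $T_1,\dots,T_n$ and a constant vector $v''$ such that the coefficient of $x_{i_1}\cdots x_{i_r}$ in $f$ is $u^TT_{i_1}\cdots T_{i_r}v''$. Take a monomial $y_1\cdots y_d$ of $f$ of top degree. For $0\le i,j\le d$, let $H_{ij}$ be the coefficient in $f$ of $y_1\cdots y_i\,y_{j+1}\cdots y_d$. The matrix $H$ has rank at most $N$. It is also triangular with non-zero diagonal, so $d+1\le N$.
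\end{proof}

\section{Eliminating Divisions}\label{sec:main}

We now prove Theorem~\ref{thm:main}. We may assume that $f\ne0$. Let $(u,L,v)$ be given by Lemma~\ref{lem:linear}. It is a linear representation of $f$ of order $2s$, so $d<2s$ by Lemma~\ref{lem:repair}. We start with the second part, since the first part uses it when $m$ is large.

\subsection{Formulas with Few Singular Gates}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Translating the variables changes formula size by a constant factor and preserves narrowness. So we may assume that the given point is $0$. Then $L(0)$ has rank $2s-\kappa$ for some $\kappa\le b$. If $\kappa=0$, the result follows from Lemma~\ref{lem:repair}, Theorem~\ref{thm:narrow} and Lemma~\ref{lem:exact}. Suppose that $\kappa\ge1$.

Take $K$ from Lemma~\ref{lem:repair}. Write $K=UV$, where $U$ has $2\kappa$ columns and $V$ has $2\kappa$ rows, and put
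\[
\widehat L=\begin{pmatrix}L&U\\V&-I\end{pmatrix}.
\]
The Schur complement of $-I$ is $L+K$. Hence $\widehat L(0)$ is invertible, and the top left block of $\widehat L^{-1}$ is $(L+K)^{-1}$. Padding $u$ and $v$ with zeros, we get $f=\widehat u^{\,T}\widehat L^{-1}\widehat v$.

Choose a submatrix $A$ of $L$, of order $2s-\kappa$, with $A(0)$ invertible. It is $10$-narrow, so it is $(O(\log s),O(1))$-solvable by Theorem~\ref{thm:narrow}. It is obtained from $\widehat L$ by deleting $3\kappa$ rows and $3\kappa$ columns. By the two parts of Lemma~\ref{lem:schur}, and since $\kappa\le2s$, the polynomial $f$ is both
\[
\bigl(O(\log s),\,O(\log(b+2))\bigr)\text{-approximable}
\quad\text{and}\quad
\bigl(O(\log s+b),\,O(1)\bigr)\text{-approximable}.
\]
Lemma~\ref{lem:exact} gives formulas of size $s^{O(1)}(b+2)^{O(\log(d+2))}$ and $s^{O(1)}2^{O(b)}$, respectively.
\end{proof}

\subsection{Formulas Defined on Small Matrices}

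\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
If $m>s$, part 2 with $b=s$ already gives size $s^{O(\log s)}$. So assume that $m\le s$, and let $\Phi$ be defined at $a\in\Mat_m(\F)^n$.

Let $Z_i=(z_{ipq})_{p,q\le m}$ be matrices of new variables. Regard $\widetilde L=L(a+Z)$ as an affine matrix of order $2sm$ in these $nm^2\le s^3$ variables. Its constant term $L(a)$ is invertible. Its support graph is contained in the one obtained from that of $L$ by making $m$ copies of each vertex, so $\widetilde L$ is $10m$-narrow. We claim that
\begin{equation}\label{eq:shift}
(u\otimes I_m)^T\,\widetilde L^{-1}\,(v\otimes I_m)=f(a+Z)\qquad\text{in }\Mat_m(\ser{z}).
\end{equation}

To see this, fix any $k$ and any matrices $B_{ipq}\in\Mat_k(\F)$. For a scalar $t$, put
\[
X_i(t)=a_i\otimes I_k+t\sum_{p,q}E_{pq}\otimes B_{ipq},
\]
where the $E_{pq}$ are matrix units. The formula $\Phi$ is defined at $X(0)$, and hence at $X(t)$ for all but finitely many $t$. For those $t$, Lemma~\ref{lem:linear} gives $u^TL(X(t))^{-1}v=f(X(t))$. Since $\F$ is infinite, this is an identity of rational functions of $t$, both regular at $0$.

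The coefficients of $t^j$ are the degree $j$ parts of the two sides of \eqref{eq:shift}, evaluated at $B$. A non-zero polynomial cannot vanish on matrices of every dimension. So these parts are equal for every $j$, which proves the claim.

Let $p(z)$ be the $(1,1)$ entry of $f(a+Z)$. It is a polynomial of degree at most $d<2s$. By \eqref{eq:shift} and Theorem~\ref{thm:narrow}, it is
\[
\bigl(O(\log(2m)\log s),\ O(\log 2m)\bigr)\text{-approximable}.
\]
By Lemma~\ref{lem:exact}, it has a formula of size $s^{O(\log2m)}$.

Finally, substitute $Z_i=x_iI_m-a_i$, entry by entry. This increases the size by a constant factor. It turns $f(a+Z)$ into $f(x)I_m$, and hence turns $p$ into $f$.
\end{proof}

\section{Proofs of the Remaining Statements}\label{sec:rest}

\subsection{Truncations and Sparse Branching Programs}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Since $\Phi$ is defined at $0$, it is defined over $\ser{x}$. By Lemma~\ref{lem:linear}, its power series is $u^TL^{-1}v$ for a $10$-narrow affine matrix $L$ of order $2s$ with $L(0)$ invertible. Apply Theorem~\ref{thm:narrow} and Lemma~\ref{lem:exact}.
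\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
The matrix $A^d$ is the degree $d$ part of $(I-A)^{-1}$. If $G(A)$ has treewidth at most $\tau$, then $I-A$ is $2(\tau+1)$-narrow: put both row $i$ and column $i$ in each bag that contains $i$. The first part follows from Theorem~\ref{thm:narrow} and Lemma~\ref{lem:exact}.

For the second part, we show by induction on $t$ that $I-A$ is
\[
\bigl(D_0+9t+\lceil\log N\rceil,\ 4\bigr)\text{-solvable}.
\]
The matrix is a direct sum over the trees of the forest. Consider a tree with $N_i$ vertices. Deleting its root leaves a forest of height at most $t-1$, possibly empty. The corresponding principal submatrix has the identity as its constant term, and it is $(D_0+9(t-1)+\lceil\log N_i\rceil,4)$-solvable by induction.

Restoring the root adds $8$ to the first parameter, by Lemma~\ref{lem:schur}. Since $\sum_i2^{\lceil\log N_i\rceil}\le2N$, the rule for direct sums gives the claimed bound. Lemma~\ref{lem:exact} completes the proof.
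\end{proof}

\subsection{A Small Formula of Full Rank}

\begin{definition}[$w$-Flattenings]\label{def:flat}
Let $w\in\mathbb Z^d$ have sum $0$. For each position $j$, take variables $y_{j,\alpha}$ with labels $\alpha\in\{0,1\}^{|w_j|}$, and a map $\pi_j$ from the original variables to linear forms in these variables. Given a homogeneous polynomial of degree $d$, apply $\pi_j$ to the $j$-th letter of each of its monomials, for every $j$. Arrange the resulting coefficients in a square matrix. Its rows are indexed by the labels at the positions with $w_j\geq0$, and its columns by the labels at the other positions. This matrix is a \emph{$w$-flattening} of the polynomial.
\end{definition}

The flattening of a product of homogeneous polynomials is the Kronecker product of the corresponding rectangular matrices of its factors. A factor that occupies a set $S$ of positions has an $R\times C$ matrix with $R/C=2^{w(S)}$, where $w(S)=\sum_{j\in S}w_j$. The rank of this matrix is at most $\sqrt{RC}\cdot2^{-|w(S)|/2}$. So a product whose factors occupy $S_1,\dots,S_r$ has rank at most
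\begin{equation}\label{eq:relrank}
\prod_{i=1}^r2^{-|w(S_i)|/2}
\end{equation}
times the order of the flattening. An ABP of width $W$ is a sum of $W$ products across each prefix. This explains the restriction on prefix sums mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Index a matrix $A$ by the binary strings of length at most $k$. Let $A_{\sigma,\sigma'}$ be a new variable $x_{\sigma,\sigma'}$ if one of the two strings is a prefix of the other, including the case $\sigma=\sigma'$. Let the other entries be zero, and define
\[
\Stack_{k,d}=\operatorname{tr}(A^d).
\]
The matrix has order less than $2^{k+1}$, and the binary tree of strings shows that $G(A)$ has treedepth at most $k+1$. The first claim follows from Theorem~\ref{thm:abp}.

Given $w$, let $h_0,\dots,h_d$ be its prefix sums, shifted so that their minimum is $0$. Then $0\le h_j\le k$ and $h_0=h_d$. Put $\pi_j(x_{\sigma,\sigma'})=y_{j,\alpha}$ if $|\sigma|=h_{j-1}$, $|\sigma'|=h_j$, and the longer string is the shorter one followed by $\alpha$. Map all other variables to zero.

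The surviving monomials correspond to cyclic runs of a stack with heights $h_0,\dots,h_d$. The row index lists the strings pushed, and the column index lists the strings popped. Rotate the run so that it starts at a time when the stack is empty. Every choice of pushed strings then determines exactly one run. Reversing time, so does every choice of popped strings. Hence the flattening is a permutation matrix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
This is the argument of \cite{TLS22}. A homogeneous formula of size $s$ and degree $d\geq 1$ is a sum of at most $s$ products, each having at least $1+\log d$ homogeneous factors of positive degree. To see this, expand both children of a sum gate and only the child of larger degree at a product gate, absorbing constant factors. Each new factor reduces the remaining degree by at most half.

Put $h_0=h_d=0$, and choose $h_1,\dots,h_{d-1}$ independently and uniformly from $\{0,\dots,k\}$. Let $w_j=h_j-h_{j-1}$, and take the flattening from Theorem~\ref{thm:barrier}.

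Fix one product, with factors ending at positions $c_1<\dots<c_r=d$, and put $c_0=0$. Its $i$-th factor contributes $2^{-|h_{c_i}-h_{c_{i-1}}|/2}$ to \eqref{eq:relrank}. For $i<r$, the expectation of this quantity, given the earlier heights, is at most
\[
\frac1{k+1}\sum_{j\in\mathbb Z}2^{-|j|/2}<\frac6{k+1}.
\]
So the expected value of \eqref{eq:relrank} is at most $(6/(k+1))^{\log d}$. The sum of the products has full rank for every choice of heights. By subadditivity of rank, $1\le s\cdot(6/(k+1))^{\log d}$.
\end{proof}

\end{document}
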